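\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}

\title{On the Galois Groups of $A$-Hypergeometric Systems\\ with Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the simple groups occurring in the differential Galois groups of regular $A$-hypergeometric systems in at most three variables, with no condition on the parameters, are exactly the classical groups and $G_2$. With finitely many exceptions they act through the standard representation of a classical group, and this also holds for quasi-symmetric systems in any fixed number of variables. The group $G_2$ occurs for an explicit double series, with arithmetic monodromy.
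\end{abstract}

\section{Introduction}

The differential Galois group of a linear system records all algebraic relations between its solutions and their derivatives. For the equation of ${}_nF_{n-1}$, Beukers and Heckman \cite{BH} proved that its simple factors are special linear, orthogonal or symplectic groups in their standard representations. Katz \cite{Ka90} found that $G_2$ appears once irregular singularities are allowed. In several variables the natural setting is that of the $A$-hypergeometric systems of Gelfand, Kapranov and Zelevinsky \cite{GKZ}.

For these systems Beukers gave a criterion for finite monodromy \cite{Be10} and a method to compute monodromy matrices from Mellin--Barnes integrals \cite{Be16}. Verschoor \cite{Ver} constructed the Hermitian form which these matrices preserve, and \v Spenko and Van den Bergh \cite{SV} described the monodromy representation of quasi-symmetric systems. These results assume non-resonant parameters, and they do not identify the group when it is infinite. That has been done for particular families, such as Lauricella's $F_C$ \cite{GK}. A general theorem meets two difficulties. The argument of \cite{BH} rests on a complex reflection, and in several variables no local monodromy need be one. Moreover, the parameters attached to periods of complete intersections in tori are integral, hence resonant.

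The goal of this paper is to extend the theorem of Beukers and Heckman on simple factors to all regular systems in two and three variables, with arbitrary complex parameters. The result is Theorem~\ref{main}. The types $F_4$, $E_6$, $E_7$, $E_8$ never occur, and all but finitely many factors are classical groups in their standard representations. In two variables there are at most three exceptions. Finiteness also holds for quasi-symmetric systems in any fixed number of variables. In contrast with one variable, exceptions exist: Theorem~\ref{G2} shows that
\begin{equation}\label{Phi}
\Phi(x,y)=\sum_{m,n\ge0}\frac{c_mc_n}{c_{m+n}}\,x^my^n,\qquad c_m=\frac{(3m)!}{m!^3},
\end{equation}
gives rise to an arithmetic monodromy group of type $G_2$. In Sections~\ref{s2}--\ref{s5} we fix notation and reduce the problem to finding a monodromy matrix with a large fixed space. The proof covers Sections~\ref{s6} and~\ref{s7}, where this matrix is built as an iterated commutator. Section~\ref{s8} contains the examples, and Section~\ref{s9} says what remains open.

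\section{The $A$-hypergeometric system}\label{s2}

Let $A$ be an integer $r\times N$ matrix whose columns generate $\Z^r$ and lie on an affine hyperplane missing the origin. Let $L\subset\Z^N$ be its kernel. We call $d=N-r$ the \emph{number of variables}. Let $B$ be a $d\times N$ matrix whose rows are a basis of $L$, and denote its columns by $b_1,\dots,b_N$. For $\alpha\in\C^r$ the system $H_A(\alpha)$ is given by the operators
\[
\partial^{l^+}-\partial^{l^-}\quad(l\in L),\qquad \sum_jA_{ij}z_j\partial_j-\alpha_i\quad(i=1,\dots,r).
\]
It is regular holonomic \cite{Ho}, so its differential Galois group $G$ is the Zariski closure of its monodromy group. We put no condition on $\alpha$, and the system may be reducible.

\begin{Definition}
A \emph{factor} of a system is a pair $(\fs,W)$, where $\fs$ is a simple ideal of a Levi subalgebra of $\Lie G$ and $W$ is a non-trivial irreducible $\fs$-submodule of the solution space. It is \emph{standard} if the image of $\fs$ is $\mathfrak{sl}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{sp}(W)$. Pairs are taken up to isomorphism, so $W$ and its dual are not distinguished.
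\end{Definition}

Every factor of a system is a factor of one of its irreducible constituents.

\begin{Definition}[see \cite{SV}]
The system is \emph{quasi-symmetric} if, for each line through the origin, the $b_i$ on that line add up to zero.
\end{Definition}

\begin{Example}\label{ex}
Let $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(-1,-1)$. Let $B$ have the twelve columns $u_j,u_j,u_j,-3u_j$ for $j=1,2,3$, and take $\alpha=0$. This system is quasi-symmetric and resonant. Put $c_s=\Gamma(3s+1)/\Gamma(s+1)^3$. By the reflection formula, the three functions
\begin{equation}\label{gam}
\prod_{i=1}^{12}\frac1{\Gamma(b_i\cdot s+1)},\qquad c_{s_1}c_{s_2}c_{-s_1-s_2},\qquad \frac{c_{s_1}c_{s_2}}{c_{s_1+s_2}}
\end{equation}
agree up to rational and $\Z^2$-periodic factors. So this is the system belonging to the Kamp\'e de F\'eriet series \eqref{Phi}.
\end{Example}

\section{Euler characteristics}\label{s3}

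We pass freely between regular holonomic $D$-modules and perverse sheaves. For a perverse sheaf $P$, let $V(P)$ be its local system on a dense open set. For an irreducible subvariety $Z$, let $\mu_Z(P)\ge0$ be the multiplicity of the conormal variety of $Z$ in the characteristic cycle. It is additive in exact sequences. For a linear map $g$ put $\drop g=\operatorname{rank}(g-1)$. A \emph{meridian} of a divisor is any conjugate of a small loop around a generic point of it. We use the following standard facts, see \cite{Br,Gi,KS}.

\begin{itemize}
\item[(a)] A meridian of a divisor $D$ has drop at most $\mu_D(P)$ on $V(P)$. If $j$ is the inclusion of the complement of a hypersurface containing $D$, then $\mu_D(j_!j^*P)=\mu_D(j_*j^*P)=\dim V(P)$.
\item[(b)] The Fourier transform $P\mapsto\widehat P$ is an exact equivalence between monodromic perverse sheaves on a vector space $E$ and on $E^*$, and it identifies characteristic cycles. In particular $\mu_M(P)=\mu_{M^\perp}(\widehat P)$ for linear subspaces $M$, and $\mu_0(P)=\dim V(\widehat P)$.
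\item[(c)] Let $P$ be perverse near $0\in E$ and locally constant outside a hypersurface. Its specialization at $0$ is a monodromic perverse sheaf with the same $\mu_0$. It is locally constant outside the tangent cone of the hypersurface, and its monodromy along a loop is that of $P$ along the loop shrunk towards $0$.
\end{itemize}

Now let $T$ be an algebraic torus. A \emph{coset} is a translate of a subtorus. Let $\operatorname{gdeg}Z\ge0$ be the degree of the projection from the conormal variety of $Z\subset T$ to $(\Lie T)^*$.

\begin{Theorem}[{\cite[Theorem 1.3]{FK}}]\label{FK}
The Euler characteristic of a perverse sheaf on $T$ is $\chi(P)=\sum_Z\mu_Z(P)\operatorname{gdeg}Z$.
\end{Theorem}

\begin{Corollary}\label{mult}
If $Z$ has finite stabilizer in $T$, then $\mu_Z(P)\le\chi(P)$.
\end{Corollary}

\begin{proof}
Suppose that the conormal variety projects onto a dense subset of a proper subvariety $C$. Since it is Lagrangian, its fibre over a generic $\xi\in C$ has the constant tangent space $(T_\xi C)^\perp\ne0$. So this fibre is a union of cosets of one subtorus. There are only countably many subtori, so the subtorus is independent of $\xi$ and stabilizes $Z$. Hence $\operatorname{gdeg}Z\ge1$ when the stabilizer is finite.
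\end{proof}

\begin{Theorem}[\cite{GL,LMW}]\label{negl}
A simple perverse sheaf on $T$ with $\chi=0$ is, up to a shift and a twist by a rank one local system on $T$, a pull-back from $T/S$ for a one-dimensional subtorus $S$.
\end{Theorem}

\begin{Lemma}[see \cite{GL}]\label{push}
Let $\pi\colon T\to T/S$ be the quotient by a subtorus and let $P$ be perverse. For a suitable rank one local system $\mathcal L$ on $T$, the complex $\pi_!(P\otimes\mathcal L)$ is perverse. Its Euler characteristic is $\chi(P)$.
\end{Lemma}

\begin{proof}
By induction assume $S=\C^*$. The nearby cycles of $P$ along $0$ and $\infty$ have finitely many eigenvalues. So $\pi_!=\pi_*$ after a generic twist, and Artin vanishing applies. Twisting does not change $\chi$.
\end{proof}

\begin{Proposition}\label{const}
Every irreducible constituent of the solution local system of $H_A(\alpha)$ is, up to a twist by a monomial $z^\gamma$, the pull-back of $V(P)$ for a simple perverse sheaf $P$ with $\chi(P)=1$ on a quotient torus of $(\C^*)^N$ of dimension at most $d$. If the system is quasi-symmetric, the singular divisors of $P$ are cosets.
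\end{Proposition}

\begin{proof}
The Fourier transform of the system is supported on the affine toric variety of $A$ and is twisted equivariant under its torus. So each composition factor is the minimal extension of a rank one local system on an orbit $O_F\subset(\C^*)^F$, where $F$ is a face. Let $L_F\subset L$ consist of the relations supported on $F$. An index of $F$ which occurs in no such relation splits off a factor $\C$ and only contributes a monomial. We may therefore assume that there is no such index.

The Fourier transform of this minimal extension depends only on the $z_i$ with $i\in F$. On $(\C^*)^F$ it is twisted equivariant under $O_F$. After a monomial twist it descends to a simple sheaf $P$ on the torus $(\C^*)^F/O_F$, whose character lattice is $L_F$. Put $\xi_i=z_iy_i$. By (b), the characteristic cycle of $P$ comes from the varieties
\[
\{(z,y): y\in O_{F'},\ \xi\in L_{F'}\otimes\C\},\qquad F'\subseteq F,
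\]
and $F'=F$ has multiplicity one. For $F'=F$, a generic $\xi$ determines $z=\xi/y$ modulo $O_F$, so the Gauss degree is one. For $F'\ne F$, the vector $\xi$ stays in a proper subspace. Hence $\chi(P)=1$.

The component belonging to $F'$ lies over the set defined by $z^l=\xi^l$ for $l\in L_{F'}$, with $\xi$ varying. In the quasi-symmetric case the product of the $\xi_i^{l_i}$ over the $b_i$ on one line is independent of $\xi$. So this set is a coset.
\end{proof}

\section{Monodromy}\label{s4}

Let $\fa$ be a non-zero local system of semisimple Lie algebras on a dense open subset of $T$, with monodromy group $\Gamma\subset\operatorname{Aut}\fa$. For a subtorus $S$, let $\Gamma_S$ be the monodromy group along a generic coset of $S$. The map to $T/S$ is generically a fibration with connected fibres, so $\Gamma_S$ is normal in $\Gamma$.

\begin{Definition}
We call $\fa$ \emph{full} if $\Gamma$ permutes the simple ideals transitively and its Zariski closure contains all inner automorphisms. We call it \emph{non-degenerate} if moreover $\Gamma_S\neq1$ for all subtori $S\ne1$.
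\end{Definition}

\begin{Lemma}\label{centr}
If $\fa$ is full and $\Gamma_S\ne1$, then $\Gamma_S$ has trivial centralizer in $\operatorname{Aut}\fa$.
\end{Lemma}

\begin{proof}
Only the identity commutes with all inner automorphisms. The Lie algebra of the closure of $\Gamma_S$ is a $\Gamma$-stable ideal, so it is $0$ or $\fa$. In the first case $\Gamma_S$ is finite and normalized by the connected group of inner automorphisms. It then commutes with them and is trivial. In the second case its closure contains all inner automorphisms.
\end{proof}

We say that $\fa$ \emph{acts} on a local system if it is embedded in its endomorphisms as a local system of Lie algebras.

\begin{Proposition}\label{reduce}
Let $P$ be a simple perverse sheaf on $T$ with $\chi(P)>0$, and let $(\fs,W)$ be a factor of $V(P)$. Then there are a quotient $T'=T/S$, a perverse sheaf $R$ on $T'$ with $\chi(R)=\chi(P)$, and a non-degenerate $\fa$ acting on $V(R)$, such that $\fs$ is an ideal of $\fa$ and $W$ occurs in $V(R)$. If the singular divisors of $P$ are cosets, then so are those of $\fa$.
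\end{Proposition}

\begin{proof}
Put $V=V(P)$. Let $\fa\subset\operatorname{End}V$ be the sum of the monodromy conjugates of $\fs$. It is full. Choose a subtorus $S$ which is maximal with $\Gamma_S=1$. Then $\fa$ descends to a dense open subset of $T'$ and is non-degenerate there. The last assertion follows. Take $R=\pi_!(P\otimes\mathcal L)$ as in Lemma~\ref{push}. Over an open subset of $T'$ the action of $\fa$ extends from $V$ to its intermediate extension $P$, and so it passes to $R$.

On a very general coset of $S$ the local system $V$ is semisimple, by Clifford's theorem, and $\fa$ is constant. Write it as $\bigoplus W_i\otimes M_i$, where the $W_i$ are the distinct irreducible $\fa$-modules which occur. The multiplicity of $W_i$ in $V(R)$ is the Euler characteristic of the intermediate extension of $M_i$. It remains to see that this is positive.

Otherwise Theorem~\ref{negl} gives a one-dimensional $S'\subset S$ such that, on a generic coset of $S'$, some constituent of $V$ has no singular points. The constituents on this coset are conjugate under the monodromy group, so none of them has singular points. Then all singular divisors of $V$ are $S'$-invariant. Being irreducible, $V$ is the exterior product of a local system on an open subset of $T/S'$ with one on $S'$. This gives $\chi(P)=0$, a contradiction.
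\end{proof}

\section{Large fixed spaces}\label{s5}

Let $\fs$ be simple and let $W$ be a non-trivial irreducible module. Let $\nu(W)$ be the least drop of a non-scalar element of $\mathrm{GL}(W)$ normalizing $\fs$. Let $\rho(W)$ be the rank of a long root vector on $W$.

\begin{Lemma}\label{nu}
Let $\fa\subset\operatorname{End}V$ be semisimple, and suppose that its normalizer permutes its simple ideals transitively. Let $c$ normalize $\fa$ without centralizing it. Then every non-trivial irreducible submodule $W$ for a simple ideal satisfies $\nu(W)\le\drop c$ and $\rho(W)\le2\drop c$. In particular $\rho\le2\nu$.
\end{Lemma}

\begin{proof}
Put $\delta=\drop c$. For $X\in\fa$ the element $cXc^{-1}-X=[c-1,X]c^{-1}$ has rank at most $2\delta$. So the elements of $\fa$ of rank at most $2\delta$ form a non-zero closed invariant cone. Such a cone contains a long root vector of some simple ideal, hence of every one. This gives the bound on $\rho$.

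If $\rho(W)\le\delta$, we exponentiate a root vector. Otherwise each simple ideal $\fs'$ has exactly one constituent $W(\fs')$ with $\rho>\delta$, and it has multiplicity one. The other ideals therefore act trivially on it. So the subspaces $W(\fs')$ are independent, and they are permuted by the normalizer. Their dimension exceeds $\delta$, so $c$ preserves each of them. On one of them $c$ is not scalar, and its drop there is at most $\delta$.
\end{proof}

Much stronger results than the next lemma are known, see Guralnick and Saxl \cite{GS}. We prove what we need, including the case of outer automorphisms.

\begin{Lemma}\label{list}
Consider non-standard pairs $(\fs,W)$.
\begin{enumerate}
\item Only finitely many have $\nu$ below a given bound.
\item If $\fs$ has type $F_4$, $E_6$, $E_7$ or $E_8$, then $\nu\ge5$.
\item If $\nu\le2$, the pair is $(\mathfrak{sl}_2,\Sym^3)$, $(\mathfrak{sl}_2,\Sym^4)$, $(\mathfrak{sl}_3,\Sym^2)$, $(\mathfrak g_2,\C^7)$ or $(\mathfrak{so}_7,\mathrm{spin})$.
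\end{enumerate}
\end{Lemma}

\begin{proof}
Grade $\fs$ and $W$ by the coroot of the highest root $\theta$. Let $\lambda$ be the highest weight and $\ell=\langle\lambda,\theta^\vee\rangle$. Then
\[
\rho=\dim W_1+2\sum_{k\ge2}\dim W_k\ge\ell .
\]
The roots of degree one form $h^\vee-2$ pairs with sum $\theta$, where $h^\vee$ is the dual Coxeter number. In each pair $\lambda$ is positive on at least one root $\beta$, and then $\lambda-\beta$ is a weight. So $\dim W_{\ell-1}\ge h^\vee-2$, and $\ell\ge2$ implies $\rho\ge h^\vee$. The non-standard modules with $\ell=1$ are among the following, where $\Lambda^k_0$ is the primitive part.
\[
\begin{array}{c|ccccccc}
\fs&\mathfrak{sl}_m&\mathfrak{sp}_{2m}&\mathfrak{so}_m&G_2&F_4&E_6&E_7\\
W&\Lambda^k&\Lambda^k_0&\text{(half) spin}&7&26&27&56\\\hline
\rho&\binom{m-2}{k-1}&\dim\Lambda_0^{k-1}\C^{2m-2}&\frac14\dim W&2&6&6&12
\end{array}
\]
Together with $\rho\le2\nu$ this proves (1).

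Let $\kappa=\sum\lfloor n_i/2\rfloor$, where the $n_i$ are the Jordan block sizes of a long root vector. If $\fs$ is simply laced, every eigenspace of a non-central element $g$ of the connected group has codimension at least $\kappa$. Indeed, if the semisimple part of $g$ is non-trivial on a root, then consecutive weights in a string of that root have different eigenvalues. Otherwise $g$ is unipotent up to a scalar, and the closure of its class contains a root element.

For (2), suppose $\nu\le4$. As $h^\vee\ge9$, only the modules of dimension $26$ and $27$ remain, and their normalizers induce only inner automorphisms. We have $\kappa=6$ for the second. The first is a summand of codimension one in the second, so it has $\nu\ge5$.

For (3) we have $\rho\le4$, which gives the stated modules of $\mathfrak{sl}_2$. Let the rank be at least two. Then $\ell\ge3$ would give $\rho\ge5$. If $\ell=2$, then $\dim W_2=1$, so $W$ is adjoint, with $\rho=2h^\vee-2$, or is $\Sym^2$ for $\mathfrak{sl}_m$, with $\rho=m$. Besides the stated pairs this leaves:
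\begin{itemize}
\item $(\mathfrak{sl}_5,\Lambda^2)$, $(\mathfrak{sl}_4,\Sym^2)$ and the adjoint module of $\mathfrak{sl}_3$, with $\kappa=3$;
\item $(\mathfrak{sl}_6,\Lambda^2)$ and $(\mathfrak{so}_{10},\text{half spin})$, with $\kappa=4$;
\item $(\mathfrak{sp}_4,\Sym^2)$ and $(\mathfrak{so}_9,\mathrm{spin})$, which are restrictions of these, and $(\mathfrak{sp}_6,\Lambda^2_0)$, which has codimension one in $\Lambda^2\C^6$.
\end{itemize}
In each case the non-scalar elements inducing inner automorphisms have drop at least $3$. Outer automorphisms occur only for the adjoint module of $\mathfrak{sl}_3$. An outer element of drop at most $2$ would have scalar square, but outer involutions have eigenspaces of dimensions $3$ and $5$.
\end{proof}

\section{The Galois group}\label{s6}

We can now state the main result.

\begin{Theorem}\label{main}
Consider the systems $H_A(\alpha)$ in $d$ variables, with $\alpha\in\C^r$ arbitrary.
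\begin{enumerate}
\item If $d=2$, every factor is standard or is one of
\[
(\mathfrak{sl}_3,\Sym^2\C^3),\qquad(\mathfrak g_2,\C^7),\qquad(\mathfrak{so}_7,\mathrm{spin}).
\]
The first two occur.
\item The simple Lie algebras which occur for $d\le3$ are exactly the classical ones and $\mathfrak g_2$. Only finitely many non-standard factors occur.
\item For each $d$, only finitely many non-standard factors occur in quasi-symmetric systems.
\end{enumerate}
\end{Theorem}

It follows from an inequality which holds for all values of the Euler characteristic.

\begin{Theorem}\label{ineq}
Let $P$ be a simple perverse sheaf with $\chi(P)>0$ on a torus of dimension $d$. Suppose that $d\le3$, or that all singular divisors of $P$ are cosets. Then every factor $(\fs,W)$ of $V(P)$ satisfies
\[
\nu(W)\le2^{d-1}\chi(P).
\]
\end{Theorem}

\begin{proof}
Take $R$ and $\fa$ from Proposition~\ref{reduce}. By Proposition~\ref{loop} below, some loop acts non-trivially on $\fa$ and has drop at most $2^{d-1}\chi(P)$ on $V(R)$. Apply Lemma~\ref{nu}.
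\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{const} and Theorem~\ref{ineq} give $\nu\le2^{d-1}$ in all three cases. The restrictions now follow from Lemma~\ref{list}, except that for $d=2$ two modules of $\mathfrak{sl}_2$ remain. These are excluded by Lemma~\ref{sl2} below. All classical Lie algebras occur for $d=1$ by \cite{BH}. The two examples are Theorem~\ref{G2} and Proposition~\ref{clausen}.
\end{proof}

\section{Commutators}\label{s7}

A meridian of $D$ has drop at most $\mu_D$, but $\mu_D$ can be arbitrarily large when $D$ has a stabilizer of positive dimension. We use commutators to pass to smaller strata until Corollary~\ref{mult} applies.

\begin{Definition}
Let $\cA$ be a finite union of linear hyperplanes in $E$. An element of $\pi_1(E\setminus\cA)$ has \emph{weight} $\tau$ if, for every conic hypersurface $C\supset\cA$, it has a lift to $\pi_1(E\setminus C)$ whose drop on $V(P)$ is at most $\tau\mu_0(P)$ for every monodromic perverse sheaf $P$ which is locally constant outside $C$.
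\end{Definition}

By (a), the generator for $\dim E=1$ has weight $1$. Let $\ell$ be a line which is an intersection of hyperplanes of $\cA$. The hyperplanes containing it form an arrangement $\cA_\ell$ in $E/\ell$. Loops in the complement of $\cA_\ell$ can be placed near a point of $\ell\setminus0$.

\begin{Lemma}\label{double}
Let $g\in\pi_1(E\setminus\cA)$ be conjugate to the image of an element of weight $\tau$ for $\cA_\ell$. Let $t$ be a meridian of a hyperplane $H\not\supset\ell$ of $\cA$. Then $[g,t]$ has weight $2\tau$.
\end{Lemma}

\begin{proof}
Fix $C$. Cut it with a slice transversal to $\ell$ at a point $v\neq0$, and apply the definition of weight to the tangent cone at $v$. By (c) we obtain a lift of $g$, again called $g$, such that
\begin{equation}\label{w}
\drop\bigl(g\mid V(P)\bigr)\le\tau\mu_\ell(P)
\end{equation}
for all monodromic $P$ which are locally constant outside $C$. Lift $t$ to a meridian of $H$.

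Let $j$ be the inclusion of the complement of the hyperplane $\ell^\perp\subset E^*$. Define subobjects $P',P''$ of $P$ by
\[
\widehat{P'}=\ker\bigl(\widehat P\to j_*j^*\widehat P\bigr),\qquad \widehat{P''}=\im\bigl(j_!j^*\widehat P\to\widehat P\bigr).
\]
By (a) and (b), both $\mu_\ell(P/P')$ and $\mu_\ell(P'')$ are at most $\dim V(\widehat P)=\mu_0(P)$. The transforms of $P'$ and $P/P''$ are supported on $\ell^\perp$, which does not contain $H^\perp$. So $\mu_H(P')=\mu_H(P/P'')=0$. Hence $t-1$ vanishes on $V(P')$ and has its image in $V(P'')$.

Now apply \eqref{w} to $P/P'$ and to $P''$. It shows that $(t-1)(g-1)$ and $(g-1)(t-1)$ both have rank at most $\tau\mu_0(P)$. Their difference is $tg-gt$, whose rank is the drop of $[g,t]$.
\end{proof}

From now on $\fa$ is non-degenerate. Let $\Sigma\subset T$ be the union of the divisors whose meridians act non-trivially on $\fa$. Then $\fa$ extends to $T\setminus\Sigma$, and $\Sigma$ is not empty because $\pi_1(T)$ is abelian. The next lemma provides commutators which do not vanish.

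\begin{Lemma}\label{climb}
Write $T=T'\times S$ with $\dim S=1$, and $\Sigma=(\Sigma_0\times S)\cup\Sigma_1$, where no component of $\Sigma_1$ is $S$-invariant. Suppose that $\Sigma_1$ is finite over a neighbourhood of $p\in T'$. Let $g$ be a small loop near $p$ in $T'\setminus\Sigma_0$, such that $g\times\{x\}$ acts non-trivially on $\fa$ for generic $x$. Then the local fundamental group at some point of $\Sigma_1$ above $p$ contains a meridian $t$ of $\Sigma_1$ for which $[g,t]$ acts non-trivially on $\fa$.
\end{Lemma}

\begin{proof}
Take small disjoint discs $\Delta_i\subset S$ around the points of $\Sigma_1$ above $p$. Over a small ball $U$ around $p$, finiteness gives $\Sigma_1\subset U\times\bigcup\Delta_i$. So the product $(U\setminus\Sigma_0)\times(S\setminus\bigcup\Delta_i)$ avoids $\Sigma$, and $g$ commutes with the loops in its second factor. Together with the meridians inside the discs, these loops generate the fundamental group of a generic fibre. By Lemma~\ref{centr} the image of $g$ does not centralize $\Gamma_S$. So it fails to commute with a meridian inside some $\Delta_i$. Move $g$ within the product to the boundary of that disc.
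\end{proof}

\begin{Proposition}\label{loop}
Let $R$ be a perverse sheaf on a torus $T$ of dimension $d$, and let a non-degenerate $\fa$ act on $V(R)$. Suppose that $d\le3$, or that $\Sigma$ is a union of cosets. Then some loop acts non-trivially on $\fa$ and has drop at most $2^{d-1}\chi(R)$ on $V(R)$.
\end{Proposition}

\begin{proof}
\emph{Case 1: some component of $\Sigma$ has finite stabilizer.} Take its meridian, and use (a) and Corollary~\ref{mult}.

\emph{Case 2: $\Sigma$ is a union of cosets.} In logarithmic coordinates $\Sigma$ is locally a linear arrangement. For $k=1,\dots,d$ we construct a coset $Z_k$ of codimension $k$, which is a component of an intersection of components of $\Sigma$. We also construct a loop $g_k$ of weight $2^{k-1}$ for the arrangement normal to $Z_k$, acting non-trivially on $\fa$.

Let $Z_1$ be any component and $g_1$ its meridian. Given $Z_k$ with $k<d$, choose a one-dimensional subtorus $S$ stabilizing it and a generic point $p\in Z_k/S$. The components of $\Sigma_0\times S$ above $p$ are exactly the components of $\Sigma$ containing $Z_k$. The components of $\Sigma_1$ are cosets, so they are finite over $T/S$. Lemma~\ref{climb} gives a commutator $g_{k+1}=[g_k,t]$ at a generic point of a component $Z_{k+1}$ of $Z_k\cap\Sigma_1$. It has weight $2^k$ by Lemma~\ref{double}.

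Finally $Z_d$ is a point. Specialize $R$ there. By (c) and Corollary~\ref{mult}, a lift of $g_d$ has drop at most $2^{d-1}\mu_{Z_d}(R)\le2^{d-1}\chi(R)$.

\emph{Case 3: neither of the above.} Then $d=3$, every component of $\Sigma$ has a stabilizer of positive dimension, and some component $D$ is the preimage of a curve $\bar D\subset T/S$ which is not a coset.

Let $D'$ be a component which is not $S$-invariant. It is invariant under a one-dimensional subtorus $S'\ne S$. Write its equation as a Laurent polynomial in the coordinate of $S$. The coefficients are semi-invariant under the image of $S'$ in $T/S$, so they vanish only along cosets. Hence $D'$ is finite over a neighbourhood of a generic point of $\bar D$. Lemma~\ref{climb}, applied to a meridian $g$ of $D$, now gives a commutator $[g,t]$ at a generic point of a curve $Z\subset D$ dominating $\bar D$. As $Z$ is not a coset, its stabilizer is finite.

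We claim that the components of $\Sigma$ containing $Z$ are smooth and pairwise transversal at its generic point. Such a component $D'$, invariant under a one-dimensional $S'$, is the closure of $ZS'$. Its singular locus is a finite union of $S'$-cosets, so it does not contain $Z$. Suppose that a second component $D''=\overline{ZS''}$ is tangent to $D'$ along $Z$. Then $S'\ne S''$, and the common tangent plane is $\Lie S'+\Lie S''$. So $Z$ lies in a coset of $S'S''$, which must equal both $D'$ and $D''$. This proves the claim.

In a plane transversal to $Z$, the local fundamental group is therefore that of the arrangement of tangent lines. By Lemma~\ref{double} the commutator has weight $2$. So a lift of it has drop at most $2\mu_Z(R)\le2\chi(R)$.
\end{proof}

\begin{Lemma}\label{sl2}
In Proposition~\ref{loop}, suppose that $d\le2$ and $\chi(R)=1$. Then no ideal $\mathfrak{sl}_2$ of $\fa$ has a constituent $\Sym^3$ or $\Sym^4$ in $V(R)$.
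\end{Lemma}

\begin{proof}
Suppose otherwise. These modules have $\rho\ge3$ and $\nu\ge2$. So we are in Case~2 with $d=2$, and we have a commutator $c$ of weight $2$. Let $P$ be the specialization of $R$ at $Z_2$, so that $\mu_0(P)\le1$. By the proof of Lemma~\ref{nu}, the monodromy permutes the independent subspaces $W(\fs')$, and $\im(c-1)$ is a plane in one of them, say $W$.

Let $t_1,\dots,t_k$ be standard meridians of the singular lines of $P$. They generate the fundamental group of the complement, and their product is central. Let $j$ be the inclusion of the complement of all dual lines, and define $P_1\subset P$ by $\widehat{P_1}=\im(j_!j^*\widehat P\to\widehat P)$. Then $\mu_0(P/P_1)=0$, so $\im(c-1)\subset V(P_1)$ by the definition of weight. Each $t_i$ has drop at most one on $V(P_1)$, by (a) and (b). So it fixes a non-zero vector of $W$ and preserves $W$.

Let $H\subset\mathrm{PGL}_2$ be the group generated by the $t_i$. Its commutator $c$ is not unipotent, since $\rho\geq3$. So $H$ lies in no Borel subgroup, and $W$ is semisimple under the $t_i$. A simple constituent of $P$ with $\mu_0=0$ has its transform supported on a line. So it contributes at most a character, which is non-trivial on at most one $t_i$. Hence $W$ is a sum of such characters and one irreducible summand. This summand has dimension at least two, as $c\ne1$ on $W$, and each $t_i$ has drop at most one on it.

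Every $t_i$ which acts non-trivially on $W$ has drop at least two, so it needs a character of its own. There are at least three such $t_i$, because $H$ is not abelian and their product is central. Thus $\dim W=5$ and there are exactly three, each of drop two. They are involutions in $H$. Their product has order at most two, since otherwise its centralizer would lie in a Borel subgroup. So they commute in $H$, a contradiction.
\end{proof}

\section{Exceptional systems}\label{s8}

Let $\theta_i=x_i\partial_{x_i}$. The \emph{Mellin transform} of a holonomic module $M$ on $T$ is the difference module $\C(\theta)\otimes_{\C[\theta]}M$. It is exact in $M$.

\begin{Theorem}[\cite{LS}]\label{LS}
The Mellin transform has dimension $\chi(M)$. If $\chi(M)=1$, it is the difference module of a product $a^s\prod\Gamma(b_i\cdot s+\gamma_i)$ with $b_i\in\Z^d$. A simple module with $\chi=1$ is determined by its Mellin transform.
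\end{Theorem}

\begin{Theorem}\label{G2}
The system of Example~\ref{ex} has an irreducible constituent $V$ of rank $7$ whose monodromy group is an arithmetic subgroup of the split group $G_2$ over $\Q$. It is also a constituent of the $D$-module generated by the series \eqref{Phi}.
\end{Theorem}

\begin{proof}
\emph{Construction.} Let $\mathcal E$ be the local system of ${}_2F_1(\frac13,\frac23;1;x)$. It has an integral form with monodromy
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\ \text{at }0,\qquad
\begin{pmatrix}1&0\\-3&1\end{pmatrix}\ \text{at }1 .
\]
At $\infty$ the eigenvalues are $\omega=e^{2\pi i/3}$ and $\bar\omega$. For distinct $z_1,z_2,z_3\in\C^*$ put
\[
\mathcal F_z=\bigotimes_{j=1}^3\mathcal E(z_j/t),\qquad V_z=\im\bigl(H^1_c(\mathcal F_z)\to H^1(\mathcal F_z)\bigr),
\]
where $t$ runs over $\C^*\setminus\{z_1,z_2,z_3\}$. This defines a local system $V$ on the torus $T=(\C^*)^3/\C^*$, outside the cosets $z_i=z_j$. It has an integral structure. As $\mathcal F_z$ is symplectic, $V$ carries a non-degenerate symmetric form. Let $\Gamma$ be its monodromy group, and let $\Gamma_1$ be the normal subgroup obtained by moving $z_1$ only.

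\emph{Local monodromy.} As a function of $z_1$, the system $V$ is the multiplicative middle convolution $\mathcal E*\mathcal G$, where $\mathcal G=\mathcal E(z_2/t)\otimes\mathcal E(z_3/t)$ is irreducible. We have $\mathcal E=K_{\bar\omega}*K_\omega$, where $K_\lambda$ is the local system of $(1-t)^a$ with $e^{2\pi ia}=\lambda$. Moreover $K_\lambda*\mathcal G=\mathrm{MC}_\lambda(t^{-a}\otimes\mathcal G)$, with Katz's functor $\mathrm{MC}_\lambda$. This functor preserves irreducibility, and its effect on Jordan forms is known \cite{Ka96}; we use the formulation in \cite[Section 2]{DR}. With $J_k$ a unipotent block of size $k$, the result is
\[
\begin{array}{c|ccc}
&0&z_2\text{ and }z_3&\infty\\\hline
\mathcal G&(1,1,\omega,\bar\omega)&(J_2,J_2)&(J_3,1)\\
K_\omega*\mathcal G&(J_2,J_2,\bar\omega)&(\omega,\omega,1,1,1)&(J_2,\bar\omega,\bar\omega,\bar\omega)\\
V&(J_3,J_3,1)&(J_2,J_2,1,1,1)&(1,\omega,\omega,\omega,\bar\omega,\bar\omega,\bar\omega)
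\end{array}
\]
So $V$ has rank $7$ and $\Gamma_1$ is irreducible.

\emph{The Zariski closure.} Modulo $3$ the family $\mathcal F$ is an iterated extension of constant sheaves. The monodromy acts trivially on the cohomology of the punctured line, since the punctures are not permuted. So it acts unipotently on $H^1(\mathcal F_z)/3$, and the $3$-adic closure of $\Gamma$ is a pro-$3$ group. Such a group has trivial determinant and spinor norm, and its preimage in $\mathrm{Spin}(V)(\Q_3)$ splits uniquely. The splitting sends unipotent elements to unipotent elements, because their $3^n$-th powers tend to $1$. It sends elements of order $3$ to elements of order $3$.

Let $\Delta$ be the spin representation, which is self-dual of dimension $8$. On $\Delta$ the lifted local monodromies at $0,z_2,z_3,\infty$ have drops $4,2,2,6$. Scott's inequality \cite{Sc} says that the sum of the drops is at least $2\dim\Delta-2\dim\Delta^{\Gamma_1}$. The sum is $14$, so $\Gamma_1$ fixes a non-zero spinor. The stabilizer of an isotropic spinor is reducible on $V$, and that of a non-isotropic spinor is $G_2$. Thus $\Gamma_1\subset G_2$.

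The identity component of the closure of $\Gamma_1$ contains a non-trivial unipotent element. As $7$ is prime, it is irreducible by Clifford's theorem. So it is $G_2$ or the principal $\mathrm{PGL}_2$, and the Jordan form at $z_2$ excludes the latter. Since $G_2$ is its own normalizer in $\mathrm{SO}_7$, the closure $G$ of $\Gamma$ is $G_2$ as well.

\emph{The system.} Extend $\mathcal E$ to a simple perverse sheaf on $\C^*$. It has $\chi=1$. Let $K$ be the direct image with compact supports of $\mathcal E\boxtimes\mathcal E\boxtimes\mathcal E$ on $T$. The fibres are affine curves, and this simple sheaf is not a pull-back from $T$. So $K$ is perverse, with $\chi(K)=1$. The intermediate extension of $V$ is a constituent of $K$. It is singular along both $z_1=z_2$ and $z_1=z_3$, so by Theorem~\ref{negl} it is the constituent with $\chi=1$.

Its Mellin transform is therefore that of $K$, which is given by the middle term of \eqref{gam}. The first term gives the Mellin transform of the system in Example~\ref{ex}. The last gives that of the module generated by $\Phi$, since no non-zero polynomial in $\theta$ annihilates $\Phi$. By Theorem~\ref{LS}, $V$ is a constituent of both.

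\emph{Arithmeticity.} The adjoint local system is singular along cosets of different subtori, so it is non-degenerate. Case~2 of Proposition~\ref{loop} gives meridians $g,t$ such that $c=[g,t]\ne1$ has drop at most $2$. By the table and symmetry, $g$ and $t$ are long root elements. Since they do not commute, their roots make an angle of $120^\circ$ or $180^\circ$ for a suitable maximal torus. In the second case $c$ would be an element of trace different from $2$ in a long root $\mathrm{SL}_2$, and would have drop $4$.

So $c$ and $g$ are long root elements at an angle of $60^\circ$. They lie in the highest and second highest root groups of a unique Borel subgroup. This subgroup is defined over $\Q$, so $G$ is split. By Venkataramana \cite[Theorem 3.5]{Ve}, in an absolutely simple group of $\Q$-rank at least two, a Zariski dense subgroup of $G(\Z)$ which contains a lattice of the product of these two root groups has finite index.
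\end{proof}

The second example is an analogue for Appell's $F_1$ of Clausen's formula.

\begin{Proposition}\label{clausen}
The pair $(\mathfrak{sl}_3,\Sym^2\C^3)$ is a factor of a system in two variables.
\end{Proposition}

\begin{proof}
Fix an irrational $a$. Let $V$ be Appell's irreducible rank three local system of the integrals of $t^a\prod_{j=1}^3(t-z_j)^{-1/4}$, with $z_3=1$. It has $\chi=1$. Moving $z_1$ around $0$ and around $\infty$ gives, up to scalars, two non-commuting complex reflections of infinite order. So the group is not monomial, and its closure contains $\mathrm{SL}_3$.

The only singular stratum with finite stabilizer is the point $o$ where $z_1=z_2=z_3$. Near $o$ we have $V=V_2\oplus1$, where the three meridians act on $V_2$ as reflections of order two with product $\pm i$. They therefore anticommute, so $\Sym^2V_2$ is a sum of three characters. On it each meridian has eigenvalues $1,1,-1$, and their product is $-1$. So each character is non-trivial on exactly one meridian, and its intermediate extension has $\mu_o=0$. From $\Sym^2V=V_2\oplus1\oplus\Sym^2V_2$ and Theorem~\ref{FK} we get $\chi=1$ for the intermediate extension of $\Sym^2V$.

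By Theorem~\ref{LS} its Mellin transform is a gamma product. We have $\sum b_i=0$, since otherwise a direct image on $\C^*$ would be irregular. Inserting pairs $\Gamma(s_j+\gamma)\Gamma(1-\gamma-s_j)$, we may assume that the $b_i$ generate $\Z^2$. By Theorem~\ref{LS} again, a translate of $\Sym^2V$ is a constituent of the $A$-hypergeometric system with these $b_i$ and the corresponding parameters.
\end{proof}

\section{Remarks}\label{s9}

\begin{Remark}
The last row of the table in Theorem~\ref{G2} is the first entry of case $P_5$ in Dettweiler and Reiter's classification of orthogonally rigid $G_2$-local systems on the line \cite{DR}, which they construct by middle convolution. So the restriction of $V$ to a coordinate line is theirs. What is added here is its extension to a hypergeometric system in two variables, and arithmeticity. They point out that the local monodromies alone do not force the group into $G_2$, and they settle this by computing with differential operators. The $3$-adic lift replaces that computation. The example also shows that, at resonant parameters, the Hermitian and bilinear invariants of \cite{BH,Ver} need not determine the group: $V$ has an invariant alternating trilinear form as well.
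\end{Remark}

\begin{Remark}
Shrinking the support of an element by taking commutators is an old device from permutation groups, going back to Bochert. Lemma~\ref{climb} is an argument of Zariski--van Kampen type. The description of hypergeometric systems as the objects of Euler characteristic one is due to Loeser, Sabbah and Gabber \cite{LS,GL}.
\end{Remark}

\begin{Remark}
Three questions are not settled here. We do not know whether the spin representation of $\mathfrak{so}_7$ occurs in two variables. We give no rule saying which classical group belongs to a given $(A,\alpha)$. Finally, for $d\ge4$ we do not treat all systems which are not quasi-symmetric. Cases~1 and~2 of Proposition~\ref{loop} work in every dimension, but between them the finiteness hypothesis of Lemma~\ref{climb} can fail.
\end{Remark}

\end{document}
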